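\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\vb}{\mathscr{V}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\wt}{\mathbf{t}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\wz}{\mathbf{z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
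\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\ov}{\overline}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}

\title{On the level sets of the smallest univoque base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $x>0$ let $q_s(x)$ be the infimum of the bases $q\in(1,2]$ in which $x$ has exactly one expansion with digits $0$ and $1$. Allaart and Kong proved that the level set $L(q)=q_s^{-1}(q)$ is finite unless $q$ lies in the closure of the set of univoque bases, and they found countably many infinite level sets. We determine for every $q$ whether $L(q)$ is finite, countably infinite or uncountable. The answer is obtained by comparing the lower limit of the orbit of $1$ with two explicit thresholds. Each of the three possibilities occurs on a set of univoque bases of positive Hausdorff dimension. At the Komornik-Loreti constant we list all points of the level set, which is a Cantor set together with one isolated point.

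We also show that all level sets are compact and of box dimension zero, and that $q_s$ is real analytic outside a closed null set whose Hausdorff dimension we determine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q\in(1,2]$. Following R\'enyi \cite{Renyi} and Parry \cite{Parry}, a \emph{$q$-expansion} of a number $x$ is a sequence $(d_i)\in\{0,1\}^\N$ with
\[
x=(d_1d_2\ldots)_q:=\sum_{i=1}^\f\frac{d_i}{q^i}.
\]
For $x>0$ let $\ub(x)$ consist of the bases $q\in(1,2]$ in which $x$ has exactly one expansion. The set $\ub:=\ub(1)$ of \emph{univoque bases} was characterized by Erd\H os, Jo\'o and Komornik \cite{EJK}. Komornik and Loreti found its least element $q_{KL}\approx1.787232$ in \cite{KL98}, and proved in \cite{KL07} that its closure $\ov\ub$ is a Cantor set. For other values of $x$ the size of $\ub(x)$ was investigated in \cite{LTW,KLLWX}.

This paper concerns the function
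\[
q_s(x):=\inf\ub(x)\qquad\text{and its level sets}\qquad L(q):=\{x>0:q_s(x)=q\}.
\]
Their study was begun by Kong \cite{Kong}, and the strongest results known to us are those of Allaart and Kong \cite{AK}. They gave an algorithm for $q_s(x)$, and showed that $q_s$ is right-continuous with left-hand limits and has range $(1,q_{\max}]$, where $q_{\max}\approx1.88845$. They proved that $L(q)$ is finite whenever $q$ lies outside
\[
\K:=\ov\ub\cap(1,q_{\max}].
\]
Inside $\K$ they showed that $L(q)$ is infinite for a countable family of bases, namely $q_{KL}$ and the de Vries-Komornik numbers up to about $1.87064$. They asked whether $L(q)$ is infinite for all $q\in\K$, and whether level sets are always countable and always closed. The set $\K$ is large: its Hausdorff dimension
\[
d_*:=\dim_H\K<1
\]
is estimated in \cite{AK} to be $0.8546$.

Our main result covers every $q\in\K$. Let $\al(q)=\al_1\al_2\ldots$ be the lexicographically largest $q$-expansion of $1$ that does not end with $0^\f$, and let $\ov{\al(q)}=(1-\al_1)(1-\al_2)\ldots$. Put
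\[
t_n(q):=(\al_{n+1}\al_{n+2}\ldots)_q,\qquad \la(q):=\liminf_{n\to\f}t_n(q),\qquad D(q):=\sum_{i=1}^\f\frac{i\al_i}{q^{i+1}}.
\]
We compare $\la(q)$ with the two thresholds
\[
\theta(q):=\frac{2-q}{q-1}\qquad\text{and}\qquad\Theta(q):=\frac{\kappa(q)}{\kappa(q)-D(q)}\,\theta(q).
\]
Here, with $Q_3\approx1.839287$ denoting the real root of $q^3=q^2+q+1$,
\[
\kappa(q):=\begin{cases}
\dfrac1{q(q-1)}+\dfrac1{(q-1)^2}&\text{if }q\le Q_3,\\[3mm]
q^2+\dfrac4{q(q-1)}+\dfrac1{(q-1)^2}&\text{if }q>Q_3.
\end{cases}
\]
Since $0<D(q)\le(q-1)^{-2}<\kappa(q)$, we have $\theta(q)<\Theta(q)<\f$ on $\K$.

\begin{theorem}\label{thm:main}
Let $q\in\K$. Then $L(q)$ is compact, $\la(q)\ge\theta(q)$, and the following hold.
\begin{enumerate}[{\rm(i)}]
\item If $\la(q)=\theta(q)$, then $L(q)$ has the cardinality of the continuum. This case occurs if and only if every prefix of $\ov{\al(q)}$ appears somewhere in $\al(q)$.
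\item If $\theta(q)<\la(q)<\Theta(q)$, then $L(q)$ is countably infinite and has finitely many accumulation points.
\item If $\la(q)>\Theta(q)$, then $L(q)$ is finite.
\item If $\la(q)=\Theta(q)$, then $L(q)$ has at most one accumulation point, and it is infinite if and only if the explicit inequality \eqref{eq:criterion} holds for infinitely many $m$.
\end{enumerate}
\end{theorem}

For instance, $L(Q_3)$ is finite although $Q_3\in\K$, the set $L(2\cos\frac\pi7)$ is countably infinite, and $L(q)$ is uncountable for every de Vries-Komornik number $q<q_{\max}$. Theorem \ref{thm:main} is proved in Section \ref{sec:cardinality}. It rests on Section \ref{sec:chains}, where we determine exactly which runs of the Allaart-Kong algorithm lead to a prescribed base $q\in\K$.

In Section \ref{sec:KL} we make this description explicit at $q_{KL}$. Recall that $\al(q_{KL})=\tau_1\tau_2\ldots=11010011\ldots$ is the shifted Thue-Morse sequence. For $I\subseteq\N=\{1,2,\ldots\}$ let $\wt_I$ be the concatenation of the blocks $\tau_{2^i+1}\ldots\tau_{2^{i+1}}$, $i\in I$, in increasing order of $i$, followed by $\ov{\tau_1\tau_2\ldots}$ if $I$ is finite.

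\begin{theorem}\label{thm:KL}
The level set $L(q_{KL})$ consists of the isolated point $1$ and the Cantor set
\[
\big\{(1\wt_I)_{q_{KL}},\ (01\wt_I)_{q_{KL}}:I\subseteq\N\big\}\cup\big\{(001\wt_I)_{q_{KL}}:\{1,2\}\subseteq I\subseteq\N\big\}.
\]
\end{theorem}

In particular, the least element of $L(q_{KL})$ is $(001010011\,\ov{\tau_1\tau_2\ldots})_{q_{KL}}$, as predicted in \cite{AK}.

Section \ref{sec:dimension} deals with dimension. We first ask how often each kind of level set occurs.

\begin{theorem}\label{thm:bases}
The set of $q$ for which $L(q)$ is uncountable is a dense $G_\delta$ subset of $\K$ of Hausdorff dimension $d_*$. The set of $q$ for which $L(q)$ is countably infinite also has Hausdorff dimension $d_*$. The set of $q\in\K$ for which $L(q)$ is finite has positive Hausdorff dimension.
\end{theorem}

In \cite{AK} the interval $(0,1)$ is divided into three sets $X_I,X_{II},X_{III}$ (see Section \ref{subsec:algorithm}). On the first two the algorithm identifies $q_s(x)$ after finitely many steps, and it was left open whether $X_{III}$ is a null set. Our last theorem shows that it is, and sharpens the regularity of $q_s$ found in \cite{AK}.

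\begin{theorem}\label{thm:dimension}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Every level set has box dimension zero, and $\dim_Hq_s^{-1}(E)=\dim_HE$ for all $E\subseteq\K$.
\item Each of the following sets has Hausdorff dimension $d_*$: the set $X_{III}$; the set of $x\in(0,1)$ for which $q_s(x)$ is transcendental over $\Q(x)$; and the set of $x>0$ at which $q_s$ is not real analytic.
\end{enumerate}
\end{theorem}

Some remaining questions are collected in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Words and sequences have digits in $\{0,1\}$ and are compared lexicographically. We write $\si$ for the shift, $|\ww|$ for the length of a word, and $(\ww)_p$ for $(\ww0^\f)_p$. A bar interchanges $0$ and $1$. The words $\ww^+$ and $\ww^-$ arise from $\ww$ by changing a final $0$ to $1$ and a final $1$ to $0$, respectively. Let $q_G=(1+\sqrt5)/2$.

All our derivative estimates take place in the interval $(7/4,19/10)$, which contains $\K$. For $p$ in this interval and any sequence $\wc$,
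\begin{equation}\label{eq:crude}
\frac19<\theta(p)<\frac13,\qquad\Big|\frac{d}{dp}(\wc)_p\Big|\le\frac1{(p-1)^2}<2.
\end{equation}

\subsection{Univoque bases and primitive words}

The facts in this paragraph and the next are standard; see \cite{KL07,dVK} and \cite[Section 2]{AK}. The map $q\mapsto\al(q)$ is an increasing bijection from $(1,2]$ onto the set of sequences $\al$ that do not end with $0^\f$ and satisfy $\si^n\al\lle\al$ for all $n$. We have $0<t_n(q)\le1$, so $\si^m\al(q)\prec\si^n\al(q)$ implies $t_m(q)<t_n(q)$. Moreover,
\begin{equation}\label{eq:closure}
q\in\ov\ub\quad\Longleftrightarrow\quad\ov{\al(q)}\prec\si^n\al(q)\lle\al(q)\quad\text{for all }n\ge0.
\end{equation}

A word $\wa=a_1\ldots a_m$ with $m\ge2$ is \emph{primitive} if
\[
\ov{a_1\ldots a_{m-i}}\prec a_{i+1}\ldots a_m\lle a_1\ldots a_{m-i}\qquad\text{for all }0\le i<m.
\]
The term is taken from \cite{ABK}; in the language of \cite{AK}, the word $\wa^-$ is admissible. A primitive word begins with $11$ and ends with $1$. It determines bases $\ell_\wa<p_\wa$ through $\al(\ell_\wa)=(\wa^-)^\f$ and $\al(p_\wa)=(\wa\ov\wa)^\f$, and we have the disjoint union
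\begin{equation}\label{eq:gaps}
(q_G,2]\setminus\ov\ub=\bigcup_{\wa\text{ primitive}}(\ell_\wa,p_\wa].
\end{equation}
Note that $p_\wa\ge p_{11}>7/4$ and $\ell_{111}=Q_3$. We denote by $\vb$ the set obtained by adding $q_G$ and the countably many points $p_\wa$ to $\ov\ub$.

For a word $\ww$ ending with $1$ define the strictly decreasing function
\[
F_\ww(p):=(\ww^-1^\f)_p=(\ww)_p+p^{-|\ww|}\theta(p)=\big(\ww\,\ov{\al(p)}\big)_p.
\]
If $\wa$ is primitive, then $(\wa)_{\ell_\wa}=1$ and $F_\wa(p_\wa)=1$. Put $m=|\wa|$ and $\wb=\ov\wa^{\,+}$. Then
\begin{equation}\label{eq:step}
F_{\ww\wb}(p)=F_\ww(p)+\frac{1-(\wa)_p}{p^{|\ww|}},\qquad
(\ww\wb^\f)_p=F_\ww(p)+\frac{1-(\wa)_p}{p^{|\ww|}(1-p^{-m})}.
\end{equation}
The first identity follows from $(\ov\wa1^\f)_p=1+\theta(p)-(\wa)_p$, and the second by iterating it. In particular,
\begin{equation}\label{eq:endpoints}
F_\ww(p_\wa)=(\ww\wb)_{p_\wa},\qquad F_\ww(\ell_\wa)=(\ww\wb^\f)_{\ell_\wa}.
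\end{equation}

\subsection{The algorithm of Allaart and Kong}\label{subsec:algorithm}

Let $x\in[q_G^{-k},q_G^{1-k})$ with $k\in\N$, and put $\ww_0=0^{k-1}1$. At step $j\ge1$ define $s_j$ by
\[
F_{\ww_{j-1}}(s_j)=x.
\]
If $s_j\in\ov\ub$, stop. Otherwise let $\wa_j$ be the primitive word with $s_j\in(\ell_{\wa_j},p_{\wa_j}]$, and put $\wb_j=\ov{\wa_j}^{\,+}$ and $\ww_j=\ww_{j-1}\wb_j$. (In the notation of \cite{AK}, $s_j=q_j$ and $\ww_j=0^{k-1}B_1\ldots B_j1$.) We use the following results, from Section 3, Sections 6--7 and Section 8 of \cite{AK}, respectively.

\begin{theorem}[Allaart and Kong]\label{thm:AK}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item We have $q_G<s_1<s_2<\cdots\le q_s(x)$, and $x\le(\ww_{j-1}\wb_j^\f)_{q_s(x)}$ whenever $\wb_j$ is defined. If the algorithm stops at step $j$, then $q_s(x)=s_j$. If it never stops, then $s_j\to q_s(x)$ and $x=(\ww_0\wb_1\wb_2\ldots)_{q_s(x)}$.
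\item We have $q_s(1)=q_{KL}$, while $q_s(x)<q_{KL}$ if $x>1$ or $x<q_G^{-3}$. On $(1,\f)$ the function $q_s$ is real analytic outside a countable set.
\item We have $q_{\max}=q_s(1/q_G)$. For $x=1/q_G$ the algorithm gives $s_1=p_{111}>1.866$, and $s_2$ lies in the same interval $(\ell_\wa,p_\wa]$ as $q_{\max}$.
\end{enumerate}
\end{theorem}

The set $X_I$ consists of the $x\in(0,1)$ for which the algorithm stops. By \cite[Section 4]{AK}, $X_{II}=\{x\in(0,1):q_s(x)\notin\vb\}$. The remaining points of $(0,1)$ form $X_{III}$.

\subsection{Primitive prefixes of $\al(q)$}

From here until the end of Section \ref{sec:cardinality} we fix $q\in\K$, and drop the argument $q$ from $\al,t_n,\la,\theta,\Theta$ and $D$. Let
\[
C:=\{m\ge2:\al_1\ldots\al_m\text{ is primitive}\},
\]
and for $m\in C$ write
\[
\wb(m):=\ov{\al_1\ldots\al_m}^{\,+},\qquad p(m):=p_{\al_1\ldots\al_m}.
\]
Note that $2\in C$. The elements of $C$ play the role of the cutting times in kneading theory \cite{Hofbauer}. That there are infinitely many of them is \cite[Lemma 4.1]{KL07}.

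\begin{lemma}\label{lem:cuts}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The set $C$ is infinite, and $p(m)$ increases strictly to $q$ along $C$.
\item We have $t_n>\theta$ for all $n\ge1$, and $\la=\liminf_{m\in C}t_m$.
\item If $\si^n\al$ and $\ov\al$ first differ at place $j$, then
\begin{equation}\label{eq:return}
t_n-\theta=q^{-j}(t_j+t_{n+j}-\theta)\in(\theta q^{-j},2q^{-j}).
\end{equation}
Consequently, $\la=\theta$ if and only if every prefix of $\ov\al$ appears in $\al$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\in C$ and $\wa=\al_1\ldots\al_m$. As $(\wa)_q<1$, we have $q>\ell_\wa$, and then $q>p_\wa$ by \eqref{eq:gaps}. Hence $F_\wa(q)<1$, which means $t_m>\theta$. Also $t_1=q-1>\theta$.

Given $n\ge2$, let $m\le n$ be minimal such that $\al_{m+1}\ldots\al_n$ is a (possibly empty) prefix of $\ov\al$. Then $m\ge2$, and we claim that $m\in C$. If not, \eqref{eq:closure} gives $i<m$ with $\al_{i+1}\ldots\al_m=\ov{\al_1\ldots\al_{m-i}}$. Then
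\[
\ov{\al_{i+1}\ldots\al_n}=\al_1\ldots\al_{m-i}\,\al_1\ldots\al_{n-m}\lge\al_1\ldots\al_{n-i}.
\]
By \eqref{eq:closure} equality holds, contrary to the choice of $m$.

Let $j=j(m)$ be the first place where $\si^m\al$ and $\ov\al$ differ, so that $n<m+j$. If $m<n$, then $\si^m\al$ begins with $\ov{\al_1\ldots\al_{j-n+m}}$, while $\si^n\al$ begins with the larger word $\ov{\al_{n-m+1}\ldots\al_j}^{\,+}$. Thus $t_m\le t_n$ in all cases. Since $n<m+j(m)$, we have $m\to\f$ as $n\to\f$. This proves (ii) and shows that $C$ is infinite. The root of $(\al_1\ldots\al_m)_\ell=1$ increases strictly to $q$ along $C$, so (i) follows from \eqref{eq:gaps}.

In (iii), $\si^n\al$ begins with $\ov{\al_1\ldots\al_j}^{\,+}$. Since $(\ov\al)_q=\theta$ and $(\si^j\ov\al)_q=1+\theta-t_j$, we get \eqref{eq:return}. The last statement follows because no tail of $\al$ equals $\ov\al$.
\end{proof}

\section{A description of $L(q)$ for $q\in\K$}\label{sec:chains}

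\subsection{A comparison of slopes}

For a word $\ww=w_1\ldots w_n$ ending with $1$ put
\begin{equation}\label{eq:kappa}
\kappa_\ww(p):=p^n|F_\ww'(p)|=\sum_{i=1}^{n-1}iw_ip^{n-i-1}+\frac n{p(p-1)}+\frac1{(p-1)^2}.
\end{equation}
The smallest of these functions is $\kappa_1$, which belongs to the word $\ww=1$. For a primitive word $\wa$ with $p_\wa<q$ define
\[
\rho(\ww,\wa):=q^{|\ww|}\,\frac{F_\ww(p_\wa)-F_\ww(q)}{F_\wa(p_\wa)-F_\wa(q)}.
\]

\begin{lemma}\label{lem:rho}
Write $m=|\wa|$, $\wb=\ov\wa^{\,+}$, $t=q^m(1-(\wa)_q)$ and $\rho=\rho(\ww,\wa)$. Note that $t=t_m$ if $\wa$ is a prefix of $\al$.
\begin{enumerate}[{\rm(i)}]
\item We have $t>\theta$ and $F_\ww(p_\wa)=F_\ww(q)+q^{-|\ww|-m}\rho\,(t-\theta)$. Hence
\begin{align}
F_\ww(p_\wa)\le F_{\ww\wb}(q)\quad&\Longleftrightarrow\quad\rho\,(1-\theta/t)\le1,\label{eq:test1}\\
F_\ww(p_\wa)\le(\ww\wb^\f)_q\quad&\Longleftrightarrow\quad\rho\,(1-\theta/t)\le(1-q^{-m})^{-1}.\label{eq:test2}
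\end{align}
\item There is $\xi\in(p_\wa,q)$ such that
\[
\rho=q^{|\ww|}\frac{|F_\ww'(\xi)|}{|F_\wa'(\xi)|}\ge\frac{\kappa_\ww(\xi)}{|F_\wa'(\xi)|}.
\]
In particular, $|\ww|/3\le\rho\le6q^{|\ww|}$.
\item For fixed $\ww$ we have $\rho(\ww,\al_1\ldots\al_m)\to\kappa_\ww(q)/D$ as $m\to\f$ in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The denominator of $\rho$ is positive and equals $1-F_\wa(q)=q^{-m}(t-\theta)$. Together with \eqref{eq:step} this gives (i). The formula in (ii) is Cauchy's mean value theorem. The two bounds follow from \eqref{eq:crude}, \eqref{eq:kappa} and $|F_\wa'(\xi)|\ge\xi^{-2}$. In (iii) we have $\xi\to q$, and the sequences $\al_1\ldots\al_m^-1^\f$ converge to $\al$. Hence $|F_{\al_1\ldots\al_m}'(\xi)|\to D$.
\end{proof}

The words $\wa_j$ in the algorithm are read from expansions of $1$ in the auxiliary bases $s_j$. The next lemma shows that they can all be read from $\al(q)$.

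\begin{lemma}\label{lem:prefix}
Let $\wa$ be primitive with $p_\wa<q$, and let $\wb=\ov\wa^{\,+}$. If $F_\ww(p_\wa)\le(\ww\wb^\f)_q$ for some word $\ww$ ending with $1$, then $\wa$ is a prefix of $\al$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{lem:rho}. Since $\al(p_\wa)=\wa\,\ov{\al(p_\wa)}$,
\begin{equation}\label{eq:suffix}
F_{a_{n+1}\ldots a_m}(p)\le F_{a_{n+1}\ldots a_m}(p_\wa)=t_n(p_\wa)\le1\qquad(p\ge p_\wa,\ 0\le n<m).
\end{equation}
Suppose that $\wa$ is not a prefix of $\al$. As $\al\succ\al(p_\wa)$, the sequence $\al$ begins with $a_1\ldots a_i^+$ for some $i$ with $a_i=0$. Thus $3\le i<m$, and
\[
t-\theta=q^m(1-F_\wa(q))=q^{m-i}\big(1+t_i-F_{a_{i+1}\ldots a_m}(q)\big).
\]
If $m-i\ge2$, the right side exceeds $q^2\theta>3\theta$ by \eqref{eq:suffix}. If $m-i=1$, it equals $q(1+t_i)-(1+\theta)$, which exceeds $(q-1)(1+\theta)=1>3\theta$. In both cases $1-\theta/t>3/4$. Since $q^{-m}\le q^{-4}<1/9$, we obtain $\rho<3/2$ from \eqref{eq:test2}.

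On the other hand, let $\wc=\wa^-1^\f$. Then $(\si^n\wc)_\xi\le1$ for $n<m$ by \eqref{eq:suffix}, and $(\si^n\wc)_\xi=1+\theta(\xi)$ for $n\ge m$. Therefore
\[
|F_\wa'(\xi)|=\sum_{n=0}^\f\frac{(\si^n\wc)_\xi}{\xi^{n+1}}\le\frac{1+\theta(\xi)\xi^{-m}}{\xi-1}\le\frac{28}{27(\xi-1)}.
\]
Using $\kappa_\ww\ge\kappa_1$ and $\xi<19/10$, we get
\[
\rho\ge\frac{27}{28}\Big(\frac1\xi+\frac1{\xi-1}\Big)>\frac32,
\]
a contradiction.
\end{proof}

\subsection{Chains}

A \emph{chain} $(k;m_1,m_2,\ldots)$ consists of an integer $k\in\{1,2,3\}$ and a sequence $m_1\le m_2\le\cdots$ in $C$, which may be empty, finite or infinite. Its words are $\ww_0=0^{k-1}1$ and $\ww_j=\ww_{j-1}\wb(m_j)$, and its \emph{value} is
\begin{equation}\label{eq:value}
x=F_{\ww_0}(q)+\sum_{j\ge1}q^{-|\ww_j|}t_{m_j}.
\end{equation}
By \eqref{eq:step} the partial sums are the numbers $F_{\ww_j}(q)$. So $x=(\ww_n\ov\al)_q$ if the chain ends with $m_n$, and $x=(\ww_0\wb(m_1)\wb(m_2)\ldots)_q$ if it is infinite.

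The quantity $q^{-m}t_m=1-(\al_1\ldots\al_m)_q$ is nonincreasing in $m$. Comparing \eqref{eq:value} term by term with the value of an eventually constant chain, we find for $m\in C$ that
\begin{equation}\label{eq:upper}
x\le(\ww_{j-1}\wb(m)^\f)_q\qquad\text{if $m\le m_j$, or if $\ww_{j-1}$ is the last word of the chain.}
\end{equation}
We call the chain \emph{good} if
\begin{equation}\label{eq:good}
x\ge q_G^{-k}\qquad\text{and}\qquad x\ge F_{\ww_{j-1}}(p(m_j))\quad\text{for all }j.
\end{equation}

\begin{proposition}\label{prop:chains}
The map sending a chain to its value is a bijection from the set of good chains onto $L(q)\cap(0,1)$. The words of a good chain are the words that the algorithm produces from its value.
\end{proposition}

\begin{proof}
Let $x\in L(q)\cap(0,1)$ and run the algorithm. By Theorem \ref{thm:AK} (ii), $k\le3$. Whenever $\wa_j$ is defined we have $p_{\wa_j}<q$, because $s_j\le q$ and $q\notin(\ell_{\wa_j},p_{\wa_j}]$. Moreover,
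\[
F_{\ww_{j-1}}(p_{\wa_j})\le F_{\ww_{j-1}}(s_j)=x\le(\ww_{j-1}\wb_j^\f)_q.
\]
By Lemma \ref{lem:prefix}, $\wa_j=\al_1\ldots\al_{m_j}$ for some $m_j\in C$. Since $(s_j)$ increases, $(m_j)$ is nondecreasing by Lemma \ref{lem:cuts} (i). We obtain a chain, which has value $x$ by Theorem \ref{thm:AK} (i) and is good.

Conversely, let $x$ be the value of a good chain. By \eqref{eq:good} and \eqref{eq:upper},
\[
q_G^{-k}\le x\le(\ww_0(01)^\f)_q<(\ww_0(01)^\f)_{q_G}=q_G^{1-k},
\]
so the algorithm starts with $\ww_0$. Suppose it has produced $\ww_{j-1}$. If the chain ends here, then $s_j=q\in\ov\ub$ and $q_s(x)=q$. Otherwise put $\wa=\al_1\ldots\al_{m_j}$. By \eqref{eq:good}, \eqref{eq:upper} and \eqref{eq:endpoints},
\[
F_{\ww_{j-1}}(p_\wa)\le x\le(\ww_{j-1}\wb(m_j)^\f)_q<F_{\ww_{j-1}}(\ell_\wa).
\]
Hence $s_j\in(\ell_\wa,p_\wa]$, and the next word is $\ww_j$. If the chain is infinite, then $\ww_0\wb(m_1)\wb(m_2)\ldots$ is an expansion of $x$ in both bases $q$ and $q_s(x)$, so these coincide. Finally, the map is injective because the algorithm recovers the chain from its value.
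\end{proof}

By Theorem \ref{thm:AK} (ii), the only point of $L(q)$ that this description can miss is $x=1$, and only when $q=q_{KL}$.

\begin{corollary}\label{cor:compact}
The set $L(q)$ is compact.
\end{corollary}

\begin{proof}
Extend finite chains by entries $m_j=\f$. Every sequence of good chains has a subsequence along which $k$ is constant and each $m_j$ either is eventually constant or tends to infinity. The finite limits form a chain. The $j$th term of the sum in \eqref{eq:value} is at most $q^{-|\ww_j|}$, so the values converge to the value of this chain. The inequalities \eqref{eq:good} pass to the limit.
\end{proof}

We single out one chain. If $q\le Q_3$, the \emph{base chain} is the empty chain with $k=1$, and we put $\wv=1$. If $q>Q_3$, then $\al$ begins with $111$; the base chain is $(1;3)$, and we put $\wv=1001$. In both cases $\wv$ is the last word of the base chain, and $\kappa_\wv(q)=\kappa(q)$.

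\begin{lemma}\label{lem:base}
The base chain is good, so $F_\wv(q)\in L(q)$. If $q>Q_3$, then every good chain has $k=1$ and $m_1=3$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AK} (iii), $F_1(p_{111})=1/q_G$. If $q\le Q_3$, then $F_1(q)>1/q_G$, as required.

Let $q>Q_3$, so that $q>p_{111}>1.866$. By Theorem \ref{thm:AK} (iii) and \eqref{eq:gaps}, $q$ is smaller than the base $s_2$ of the point $1/q_G$. Hence $F_{1001}(q)>1/q_G=F_1(p(3))$, and the base chain is good.

Now take any good chain, with value $x$. If $m_1=2$, then \eqref{eq:endpoints}, \eqref{eq:upper} and \eqref{eq:good} give $(0^{k-1}101)_{p(2)}\le(0^{k-1}(10)^\f)_q$. This is false, since $p(2)<q$ and
\[
(101)_{p(2)}>0.754>\frac q{q^2-1}=((10)^\f)_q.
\]
So \eqref{eq:upper} applies with $m=3$ and gives $x\le q^{3-k}/(q^3-1)$, which is less than $q_G^{-k}$ if $k\ge2$. Thus $k=1$. Then $x\ge1/q_G$, so $s_1\le p_{111}<q$. It follows that the chain is nonempty and $m_1=3$.
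\end{proof}

\section{The cardinality of the level sets}\label{sec:cardinality}

The inequality referred to in Theorem \ref{thm:main} (iv) is
\begin{equation}\label{eq:criterion}
\big(\wv\,\ov{\al_1\ldots\al_m}^{\,+}\big)_{p(m)}\le\big(\wv\,\ov{\al_1\ldots\al_m}\,1^\f\big)_q,\qquad m\in C.
\end{equation}
By \eqref{eq:endpoints} it can be written as $F_\wv(p(m))\le F_{\wv\wb(m)}(q)$. So for $m\ge3$ it says that the base chain stays good when $m$ is appended. The following lemma allows us to append many entries.

\begin{lemma}\label{lem:sparse}
Let $3\le n_1<n_2<\cdots$ be elements of $C$ such that
\begin{equation}\label{eq:sparse}
6q^{4+n_1+\cdots+n_{i-1}}(1-\theta/t_{n_i})\le1\qquad\text{for all }i\ge1.
\end{equation}
Then appending any subsequence of $(n_i)$ to the base chain gives a good chain.
\end{lemma}

\begin{proof}
The value $x$ is at least $F_\wv(q)$, so the conditions belonging to the base chain still hold. If $m_j=n_i$ is an appended entry, then $|\ww_{j-1}|\le4+n_1+\cdots+n_{i-1}$. By Lemma \ref{lem:rho} (ii) and \eqref{eq:test1}, $F_{\ww_{j-1}}(p(m_j))\le F_{\ww_j}(q)\le x$.
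\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compactness is Corollary \ref{cor:compact}. The inequality $\la\ge\theta$ and the second sentence of (i) are contained in Lemma \ref{lem:cuts}.

If $\la=\theta$, then by Lemma \ref{lem:cuts} (ii) a sequence satisfying \eqref{eq:sparse} can be chosen recursively. It has a continuum of subsequences, so (i) follows from Lemma \ref{lem:sparse} and Proposition \ref{prop:chains}.

Assume from now on that $\la>\theta$. Then $\delta:=\inf_{m\in C}(1-\theta/t_m)>0$. If $m_j$ is an entry of a good chain, then \eqref{eq:good}, \eqref{eq:upper}, \eqref{eq:test2} and Lemma \ref{lem:rho} (ii) give
\[
\tfrac13|\ww_{j-1}|\,\delta\le(1-q^{-2})^{-1}<2.
\]
So all good chains are finite, and only finitely many words occur as the next-to-last word of a good chain. Call such a word $\ww$ \emph{fertile} if it is the next-to-last word of good chains with infinitely many different last entries $m$. The corresponding values are $F_{\ww\wb(m)}(q)=F_\ww(q)+q^{-|\ww|-m}t_m$, and they decrease to $F_\ww(q)$. Thus $L(q)$ is the union of a finite set and one convergent sequence for each fertile word.

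If $\ww$ is fertile, then $F_\ww(p(m))\le F_{\ww\wb(m)}(q)$ for infinitely many $m\in C$. By \eqref{eq:test1} and Lemma \ref{lem:rho} (iii),
\begin{equation}\label{eq:fertile}
\kappa_\ww(q)(1-\theta/\la)\le D.
\end{equation}
Moreover, a fertile word $\ww\ne\wv$ satisfies $\kappa_\ww(q)>\kappa_\wv(q)$. This is immediate from \eqref{eq:kappa} if $q\le Q_3$. If $q>Q_3$ it follows from \eqref{eq:kappa} as well, because $\ww$ begins with $1001$ by Lemma \ref{lem:base}.

The definition of $\Theta$ says that $\kappa_\wv(q)(1-\theta/\Theta)=D$. So by \eqref{eq:fertile} there is no fertile word if $\la>\Theta$, which proves (iii). If $\la=\Theta$, only $\wv$ can be fertile. Since $\wv$ is fertile exactly when \eqref{eq:criterion} holds infinitely often, this proves (iv). Finally, let $\la<\Theta$. By Lemmas \ref{lem:cuts} (ii) and \ref{lem:rho} (iii),
\[
\liminf_{m\in C}\rho(\wv,\al_1\ldots\al_m)(1-\theta/t_m)=\frac{\kappa_\wv(q)}D(1-\theta/\la)<1.
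\]
By \eqref{eq:test1}, the inequality \eqref{eq:criterion} holds infinitely often. Hence $\wv$ is fertile, and (ii) follows.
\end{proof}

\begin{example}\label{ex:three}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item For $q=Q_3$ we have $\al=(110)^\f$, $\la=1/q$ and $D=(3q^2-2q-1)/(q^3-1)$. Then $\la\approx0.544$ and $\Theta\approx0.388$, so $L(Q_3)$ is finite.
\item For $q=q_T:=2\cos(\pi/7)\approx1.801938$ we have $\al=1(10)^\f$, $\la=1/(q^2-1)$ and $D=q^{-2}+2q/(q^2-1)^2$. Then $\theta\approx0.247$, $\la\approx0.445$ and $\Theta\approx0.453$, so $L(q_T)$ is countably infinite.
\item The \emph{de Vries-Komornik numbers} are the right endpoints of the components of $(1,2]\setminus\ov\ub$. For such a number, $\al$ is the limit of words $\wa_n$ with $\wa_{n+1}=\wa_n\ov{\wa_n}^{\,+}$ (see \cite[Section 2]{AK}). So $\al$ contains every prefix of $\ov\al$, and $L(q)$ is uncountable provided that $q\le q_{\max}$.
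\end{enumerate}
\end{example}

\section{The level set $L(q_{KL})$}\label{sec:KL}

In this section $q=q_{KL}$. The primitive words $\wa$ with $p_\wa<q$ are the words $\tau_1\ldots\tau_{2^i}$, $i\ge1$ (see \cite[Section 2]{AK}). Hence $C=\{2,4,8,\ldots\}$, and $\wb(m)=\tau_{m+1}\ldots\tau_{2m}$ for $m\in C$. All numerical bounds below come from evaluating explicit rational functions, using
\[
p(2)\approx1.754878,\quad p(4)\approx1.784599,\quad p(8)\approx1.787207,\quad q\approx1.787232.
\]

Put $e_m:=t_m-\theta$ for $m\in C$. The sequence $\si^m\al$ begins with $\ov{\tau_1\ldots\tau_m}^{\,+}$ and $\si^{2m}\al$ begins with $\ov{\tau_1\ldots\tau_m}$, so $t_m$ decreases along $C$. By \eqref{eq:return}, $e_m=q^{-m}(t_m+e_{2m})$. It follows that
\begin{equation}\label{eq:em}
e_{2m}\le q^{-m}e_m,\qquad q^{-m}t_m\le e_m\le q^{-m}(1+q^{-m})t_m.
\end{equation}

\begin{lemma}\label{lem:KL-necessary}
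The entries of a good chain are strictly increasing. If $k=3$, they begin with $2,4$.
\end{lemma}

\begin{proof}
Suppose $m_j=m_{j+1}=m$, and write $\wb=\wb(m)$ and $p=p(m)$. By \eqref{eq:endpoints}, \eqref{eq:good} and \eqref{eq:upper}, $(\ww_{j-1}\wb\wb)_p\le(\ww_{j-1}\wb^\f)_q$. Since $p<q$ and $\ww_{j-1}$ ends with $1$, we reach a contradiction once we show that
\begin{equation}\label{eq:no-repeat}
(1\wb\wb)_p>(1\wb^\f)_q.
\end{equation}
For $m=2$ the left side exceeds $0.8149$ and the right side is below $0.8146$. For $m=4$ the corresponding bounds are $0.7293$ and $0.7290$.

Let $m\ge8$, $\wa=\tau_1\ldots\tau_m$ and $\rho=\rho(1,\wa)$. The word $\wa^-$ begins with $110100$. For $\xi\in(1.787,1.788)$ we therefore have
\[
|F_\wa'(\xi)|\le(\xi-1)^{-2}-3\xi^{-4}-5\xi^{-6}-6\xi^{-7}<1.1,\qquad\kappa_1(\xi)>2.3,
\]
so $\rho>2.09$. By \eqref{eq:endpoints} and Lemma \ref{lem:rho} (i),
\[
(1\wb\wb)_p=F_{1\wb}(p)=F_1(p)+p^{-1-m}\theta(p)>F_1(q)+q^{-1-m}(\theta+2.09\,e_m).
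\]
On the other hand, \eqref{eq:step} and \eqref{eq:em} give
\[
(1\wb^\f)_q=F_1(q)+q^{-1-m}\Big(\theta+e_m+\frac{q^{-m}t_m}{1-q^{-m}}\Big)<F_1(q)+q^{-1-m}(\theta+2.01\,e_m).
\]
This proves \eqref{eq:no-repeat}.

Now let $k=3$. If the entries do not begin with $2$, then \eqref{eq:upper} gives $x\le(001(0011)^\f)_q<0.229<q_G^{-3}$. If they begin with $2$ but not with $2,4$, then
\[
x\le(00101\,\wb(8)^\f)_q<0.2450<0.2451<F_{001}(p(2)).
\]
Either way \eqref{eq:good} fails.
\end{proof}

\begin{lemma}\label{lem:KL-sufficient}
A chain with strictly increasing entries is good if $k\le2$, or if $k=3$ and the entries begin with $2,4$.
\end{lemma}

\begin{proof}
Let $m=m_j$ be an entry with $(k,m)\ne(3,2)$. Put $\ww=\ww_{j-1}$ and $\wa=\tau_1\ldots\tau_m$. We show that
\begin{equation}\label{eq:KL-step}
F_\ww(p(m))\le F_{\ww\wb(m)}(q).
\end{equation}
This gives the $j$th inequality in \eqref{eq:good}, since the right side is at most $x$.

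\medskip
\emph{Case 1. Some element of $C$ below $m$ is not an entry.} Then $m\ge4$. The missing element is at least $2$, and it is at least $8$ if $k=3$. Since $2+4+\cdots+m/2=m-2$, we get $|\ww|\le m-2$. The word $\wa^-$ begins with $11$, so for some $\xi\in(1.78,1.79)$,
\[
\rho(\ww,\wa)\le q^{m-2}\frac{(\xi-1)^{-2}}{\xi^{-2}+2\xi^{-3}}<2.5\,q^{m-2}.
\]
By \eqref{eq:em}, $1-\theta/t_m<1.1\,q^{-m}$. As $2.75<q^2$, \eqref{eq:KL-step} follows from \eqref{eq:test1}.

\medskip
\emph{Case 2. Every element of $C$ below $m$ is an entry.} Then $\ww=0^{k-1}\tau_2\ldots\tau_m$, so $F_\ww(p)=p^{1-k}(pF_\wa(p)-1)$. The same formula with $2m$ in place of $m$ holds for $\ww\wb(m)$. Writing $g(p)=p^{1-k}(p-1)$, we obtain
\[
F_\ww(p(m))=g(p(m)),\qquad F_{\ww\wb(m)}(q)=g(q)-q^{2-k-2m}e_{2m}.
\]
Since $F_\wa(p(m))-F_\wa(q)=q^{-m}e_m$, \eqref{eq:crude} and \eqref{eq:em} give $q-p(m)\ge q^{-m}e_m/2\ge e_{2m}/2$. So \eqref{eq:KL-step} holds provided that
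\[
q^{k-2}g'(p)\ge2q^{-2m}\qquad\text{for }p(m)\le p\le q.
\]
For $k\le2$ the left side is at least $q^{-2}>2q^{-4}$. For $k=3$ we have $m\ge4$, and the left side is at least $(2-q)/q^2>0.06>2q^{-8}$. This proves \eqref{eq:KL-step}.

\medskip
It remains to check the first condition in \eqref{eq:good}, and the excluded case $(k,m)=(3,2)$. If $k\le2$, then $x\ge q^{-k}/(q-1)>q_G^{-k}$. If $k=3$, then Case 2 with $m=4$ gives
\[
x\ge g(p(4))>g(p(2))=F_{001}(p(2))>0.245>q_G^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KL}]
The chain with entries $2^i$, $i\in I$, has value $(0^{k-1}1\wt_I)_q$. So Proposition \ref{prop:chains} and the last two lemmas show that $L(q)\cap(0,1)$ is the set in the theorem. The value is an injective function of $(k,I)$, and it is continuous for the product topology on the subsets of $\N$. Hence $L(q)\cap(0,1)$ is a Cantor set. Being compact, it does not accumulate at the remaining point $1$.
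\end{proof}

\begin{remark}
The points of $L(q_{KL})$ constructed in \cite[Section 6]{AK} have unique expansions $0^r\tau_n\tau_{n+1}\ldots$ with $r\le2$. It is shown there that those with $r=0$ and $n>1$ are limits of one another, so their closure is already uncountable. Allaart and Kong asked whether the closure of all their points is the whole level set. It is not. Indeed, by the proof above, every point of $L(q_{KL})$ near $(1\wt_{\{1,3\}})_q$ has an expansion beginning with $(10100101)^21$. This word does not occur in the Thue-Morse sequence, which is overlap-free (see \cite{AS}).
\end{remark}

\section{Dimension results}\label{sec:dimension}

We now let the base vary in $\K$. Put
\[
h_m(q):=q^{-m}t_m(q)=1-(\al_1(q)\ldots\al_m(q))_q.
\]
The first half of the next lemma is a known type of estimate; compare \cite[Section 3]{AlBK}.

\begin{lemma}\label{lem:lipschitz}
Let $p<q$ be in $\K$, and let $\al(p)$ and $\al(q)$ first differ at place $n$. Then $q-p\ge q^{-n}/18$, and $|h_m(q)-h_m(p)|\le20(q-p)$ for every $m$.
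\end{lemma}

\begin{proof}
Let $\wu=\al_1(q)\ldots\al_n(q)$. Then $\al(p)$ begins with $\wu^-$, so $(\wu)_p\ge1$. By \eqref{eq:crude},
\[
q^{-n}/9<h_n(q)\le(\wu)_p-(\wu)_q\le2(q-p).
\]
If $m<n$, the second claim follows from \eqref{eq:crude}. If $m\ge n$, then $0<h_m(q)\le h_n(q)\le2(q-p)$ and $0<h_m(p)\le p^{-n}\le q^{-n}+2(q-p)\le20(q-p)$.
\end{proof}

For fixed integers $k,m_1,m_2,\ldots$, formula \eqref{eq:value} defines a function on all of $\K$:
\begin{equation}\label{eq:family}
q\longmapsto\frac1{q^k(q-1)}+\sum_{j\ge1}q^{-(k+m_1+\cdots+m_{j-1})}h_{m_j}(q).
\end{equation}
By Lemma \ref{lem:lipschitz}, a term $q^{-n}h_m(q)$ has Lipschitz constant at most $(n+20)q_{KL}^{-n}$. These bounds are summable in $n$, so the functions \eqref{eq:family} have a common Lipschitz constant.

\begin{proof}[Proof of Theorem \ref{thm:dimension} {\rm(i)}]
Let $J\subseteq\K$ have diameter at most $q_{KL}^{-N}$, where $N\ge3$. Deleting the terms with $|\ww_j|>N$ from \eqref{eq:value} changes the sum by less than $2q_{KL}^{-N}$. Since the entries of a chain are nondecreasing, what remains is specified by $k$ and a partition of an integer less than $N$. There are $e^{O(\sqrt N)}$ such choices. By Proposition \ref{prop:chains} and the common Lipschitz constant, $q_s^{-1}(J)$ can be covered by $e^{O(\sqrt N)}$ intervals of length $O(q_{KL}^{-N})$, with absolute implied constants.

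Taking $J=\{q\}$ shows that $L(q)$ has box dimension zero for $q\in\K$; the other level sets are finite by \cite{AK}. Applying the bound to each member of a cover of $E$ gives $\dim_Hq_s^{-1}(E)\le\dim_HE$. The reverse inequality follows from Lemma \ref{lem:base}, as $F_1$ and $F_{1001}$ are bi-Lipschitz on $\K$.
\end{proof}

\subsection{Bases with prescribed returns}

Let $H(q)$ be the topological entropy of
\[
\mathbf V_q:=\{\wc:\ov{\al(q)}\lle\si^n\wc\lle\al(q)\text{ for all }n\ge0\}.
\]
A \emph{plateau} is a maximal nondegenerate interval on which $H$ is constant. We need three known facts, in which $q_T$ is the base from Example \ref{ex:three}.
\begin{enumerate}[(a)]
\item The function $H$ is continuous, nondecreasing and locally constant almost everywhere, and it vanishes on $(1,q_{KL}]$ (see \cite{KKL,AKcont}).
\item $d_*=\max_{q\le q_{\max}}H(q)/\log q<1$ (see \cite[Theorem 3]{KKLL} and \cite{KKL}).
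\item For every plateau $[p_L,p_R]\subset(q_T,2]$ there is a primitive word $\wa$ with $\al(p_L)=(\wa^-)^\f$ and $\al(p_R)=\wa(\ov\wa^{\,+})^\f$, and $\mathbf V_{p_L}$ is a transitive subshift of finite type (see \cite{ABK} and \cite[Section 2]{KKLL}).
\end{enumerate}
As in \cite{KKLL}, we use the subshifts in (c) to build large sets of bases. The additional feature here is that we insert reflected prefixes at prescribed places.

\begin{lemma}\label{lem:measure}
Let $0<d<d_*$. Let either $r(j)=0$ for all $j\ge0$, or $r(j)=\max\{j-1,0\}$ for all $j\ge0$. Then there are integers $M_0<M_1<\cdots$ with $M_{j+1}/M_j\to\f$ and $M_0$ as large as we please, a compact set $E\subset\K$, and a Borel probability measure $\mu$ on $E$, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item Every Borel set of positive $\mu$-measure has Hausdorff dimension at least $d$.
\item For $q\in E$ and $j\ge0$ the word $\al_1(q)\ldots\al_{M_j}(q)$ is primitive, and $t_{M_j}(q)-\theta(q)<2q^{-M_{r(j)}}$.
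\item If $r\equiv0$, then $\la(q)>\theta(q)$ for all $q\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of a subshift.} Let the maximum in (b) be attained at $q^*$. In a sequence from $\mathbf V_{q_T}$ the blocks $00$ and $11$ alternate, so $H(q_T)\le\frac12\log2$. The subshift $\mathbf V_{Q_3}$ is defined by forbidding $000$ and $111$, so $H(Q_3)=\log q_G$. Since $\log2/(2\log q_{KL})<\log q_G/\log Q_3$, we have $q^*>q_T$. By maximality, $H(q)<H(q^*)$ for all $q<q^*$. Hence (a) provides a plateau $[p_L,p_R]\subset(q_T,q^*)$ with $H(p_L)>d\log q^*$.

Let $\wa=a_1\ldots a_n$ be as in (c); then $n\ge3$. Put $\wb=\ov\wa^{\,+}$ and $\wz=a_2\ldots a_n$. By a \emph{window} we mean a subword of length $n$, and we call it \emph{regular} if it lies strictly between $\ov\wa$ and $\wa$. Then $\mathbf V_{p_L}$ consists of the sequences all of whose windows are regular. It contains $\wb^\f=\ov{\al(p_L)}$. By primitivity the words
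\begin{equation}\label{eq:junction}
a_{i+1}\ldots a_n\,\ov{a_1\ldots a_i},\qquad1\le i<n,
\end{equation}
are regular, so it also contains $\wz\wb^\f$.

By transitivity there is a word $\wu$ ending with $\wz$ such that all windows of $\wb\wu$ are regular. The entropy of a transitive subshift of finite type is the upper growth rate of the number of loops at any state. So there are an integer $N$ and a set $\Omega$ of at least $(q^*)^{dN}$ words $\omega$ of length $N$, each ending with $\wz$, such that all windows of $\wz\omega$ are regular.

\medskip
\emph{Step 2. The sequences.} Since $\wa\wb^\f\prec\al(q^*)$, for all large $K$ every sequence beginning with $\wa\wb^K$ is smaller than $\al(q^*)$. Fix such a $K\ge1$ and define
\[
A_0=\wa\wb^K\wu,\qquad A_{j+1}=A_j\,\ov{A_{r(j)}}^{\,+}\wu\,\omega_j,
\]
where $\omega_j$ is any concatenation of $N_j\ge1$ words from $\Omega$. The lengths $M_j=|A_j|$ do not depend on these choices. We take $N_j$ so large that $M_{j+1}/M_j\to\f$. The last window of $A_j$ is regular and ends with $\wz$, so it equals $0\wz$.

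Let $\ga=\ga_1\ga_2\ldots$ be the limit of the words $A_j$. We claim that if $i\ge1$ and $\ga_{i+1}\ldots\ga_{i+n}$ is an irregular window of $A_j$, then
\begin{equation}\label{eq:decided}
\ov{\ga_1\ldots\ga_l}\prec\ga_{i+1}\ldots\ga_{i+l}\prec\ga_1\ldots\ga_l\qquad\text{for some $l$ with }i+l<M_j.
\end{equation}
For $j=0$ there is no such window. Assume the claim up to $j$, and consider the windows of $A_{j+1}$ that are not contained in $A_j$. Those beginning inside $A_j$ are the regular words \eqref{eq:junction}. The last window of $\ov{A_{r(j)}}^{\,+}$ is $1\ov\wz^{\,+}$, which begins with $10$ and so is regular. All later windows are regular, because $\ov\wz^{\,+}$ is the suffix of $\wb$ of length $n-1$.

Each remaining window is the reflection of a window of $A_{r(j)}$. For the first of them, at $i=M_j$, we can take $l=M_{r(j)}$ in \eqref{eq:decided}. For any other irregular one, we reflect the inequalities \eqref{eq:decided} known for $A_{r(j)}$; this is possible because they do not involve the last digit of $A_{r(j)}$. The claim follows.

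Consequently $\ov\ga\prec\si^i\ga\prec\ga$ for all $i\ge1$, so $\ga=\al(q)$ for some $q\in\K$ with $q<q^*$. Let $E$ be the set of all bases obtained in this way. The claim also gives the inequalities defining primitivity for the suffixes of $A_j$ of length at least $n$. Shorter suffixes of $A_j$ are suffixes of $\wa$. Thus $A_j$ is primitive, and (ii) follows from \eqref{eq:return}. If $r\equiv0$, the window $\ov\wa$ occurs only at the places $i=M_j$. Then $\ov{A_0}$ does not appear in $\ga$, and (iii) follows from Lemma \ref{lem:cuts} (iii).

\medskip
\emph{Step 3. The measure.} Choose all words from $\Omega$ independently and uniformly, and let $\mu$ be the distribution of $q$. For $M_j\le R<M_{j+1}$, the number of the first $R$ digits that do not belong to a complete chosen word is $O(M_{j-1})=o(R)$. So the bases with a given prefix of length $R$ have measure at most $(q^*)^{-dR+o(R)}$. By Lemma \ref{lem:lipschitz}, all points of $E$ in an interval shorter than $(q^*)^{-R}/18$ have the same prefix of length $R$. The mass distribution principle now gives (i).
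\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bases}]
The three sets lie in $\K$, so their dimensions are at most $d_*$. Let $0<d<d_*$.

Apply Lemma \ref{lem:measure} with $r(j)=\max\{j-1,0\}$. Then $\la=\theta$ on $E$, so the corresponding level sets are uncountable. Next apply it with $r\equiv0$. Then $0<\la-\theta\le2q_{KL}^{-M_0}$ on $E$. The difference $\Theta-\theta\ge\theta D/\kappa$ is bounded away from zero on $\K$, so for large $M_0$ the corresponding level sets are countably infinite. Letting $d\nearrow d_*$ gives both dimension formulas.

By Lemma \ref{lem:lipschitz} the map $\al$ is continuous on $\K$. So for each $n$ the condition that $\ov{\al_1(q)\ldots\al_n(q)}$ appears in $\al(q)$ is open in $\K$, and the bases in Theorem \ref{thm:main} (i) form a $G_\delta$ set. This set is dense by Example \ref{ex:three} (iii), because $\ov\ub$ is a Cantor set and $q_{\max}\notin\ov\ub$.

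Finally, let $K\ge2$ and consider the sequences $(110)^K\wc$, where $\wc$ is any infinite concatenation of the words $1010110$ and $1011010$. They contain neither $00$ nor $111$, and the word $11011$ occurs only within $(110)^K$. By \eqref{eq:closure} each of them is $\al(q)$ for some $q\in\K$ with $q<Q_3$. By Lemma \ref{lem:lipschitz} these bases form a set of dimension at least $\log2/(7\log Q_3)$. The absence of $00$ gives
\[
\la(q)\ge\frac1{q^2-1}>0.41.
\]
As $K\to\f$, $\Theta(q)$ tends to $\Theta(Q_3)<0.39$ uniformly in $\wc$. So all these level sets are finite when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension} {\rm(ii)}]
Let $T$ be the set of $x\in(0,1)$ with $q_s(x)$ transcendental over $\Q(x)$, and let $Z$ be the set of points at which $q_s$ is not real analytic.

\medskip
\emph{Step 1. Upper bounds.} We have $X_I\cup X_{III}\subseteq q_s^{-1}(\vb)$. The set $\vb\setminus\K$ meets the range of $q_s$ in a countable set, and the level sets over it are finite. So part (i) gives $\dim_H(X_I\cup X_{III})\le d_*$.

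Let $x\in X_{II}$ be different from the countably many numbers $q_G^{-k}$ and $F_\ww(p_\wa)$. Then $q_s(x)\in(\ell_\wa,p_\wa)$ for some $\wa$, and there is $j$ such that $\wa_i=\wa$ for all $i\ge j$. Define an analytic function $\phi$ by
\begin{equation}\label{eq:arc}
(\ww_{j-1}\wb_j^\f)_{\phi(y)}=y,
\end{equation}
so that $\phi(x)=q_s(x)$. The bases $s_1,\ldots,s_j$ lie in the interiors of their intervals in \eqref{eq:gaps}. Hence for $y$ near $x$ the first $j$ steps of the algorithm give the same words as for $x$, and $q_s(y)\le\phi(y)<p_\wa$. All later bases $s_i$ of $y$ then lie in $(\ell_\wa,p_\wa)$, so $q_s(y)=\phi(y)$. Thus $x\notin Z$. With Theorem \ref{thm:AK} (ii) we conclude that $\dim_HZ\le d_*$.

\medskip
\emph{Step 2. $T\subseteq X_{III}\cap Z$.} A point of $X_I\cup X_{II}$ has an eventually periodic expansion in base $q_s(x)$, so it is not in $T$. Next, suppose that $q_s$ is analytic on an open interval $U\subset(0,1)$. Since $d_*<1$, the interval contains a point $x$ as in Step 1. By analytic continuation $q_s=\phi$ throughout $U$, and \eqref{eq:arc} shows that $U\cap T=\emptyset$.

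\medskip
\emph{Step 3. $\dim_HT\ge d_*$.} Let $0<d<d_*$ and apply Lemma \ref{lem:measure} with $r(j)=\max\{j-1,0\}$. For $q\in E$ and $i\ge1$ we have $1-\theta/t_{M_{2i}}\le18q^{-M_{2i-1}}$. Since $M_{j+1}/M_j\to\f$, the sequence $M_{2J},M_{2J+2},\ldots$ satisfies \eqref{eq:sparse} for all $q\in E$ once $J$ is large.

Let $E'\subset E$ be a set of positive measure obtained by fixing the first $M_{2J}$ digits of $\al(q)$. Then the word $\ww=\wv\wb(M_{2J})$ is the same for all $q\in E'$. For $I\subseteq\{J+1,J+2,\ldots\}$ append $M_{2J}$ and the entries $M_{2i}$, $i\in I$, to the base chain, and let $x_I(q)$ be the value of the resulting chain. By Lemma \ref{lem:sparse} and Proposition \ref{prop:chains}, $x_I(q)\in L(q)$, and $I\mapsto x_I(q)$ is injective.

By \eqref{eq:family}, the function $x_I-F_\ww$ has Lipschitz constant at most $\sum_{n\ge|\ww|}(n+20)q_{KL}^{-n}$ on $E'$. This is less than $1/8$ for large $J$. As $\ww$ begins with $1$, we have $|F_\ww'|\ge1/4$. Therefore
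\begin{equation}\label{eq:expanding}
|x_I(q)-x_I(p)|\ge|q-p|/8\qquad\text{for all }p,q\in E'.
\end{equation}

The measure $\mu$ has no atoms, so $\mu$-almost every $q$ is transcendental. If such a $q$ is algebraic over $\Q(x)$, then $x$ is algebraic over $\Q(q)$, which leaves only countably many $x$. So for almost every $q\in E'$ we have $x_I(q)\in T$ for all but countably many $I$. The condition $x_I(q)\in T$ is Borel in $(q,I)$. Choosing $I$ by fair coin tossing and applying Fubini's theorem, we find one $I$ such that $x_I(q)\in T$ for $\mu$-almost every $q\in E'$. By \eqref{eq:expanding} and Lemma \ref{lem:measure} (i), $\dim_HT\ge d$. Letting $d\nearrow d_*$ completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

An uncountable level set is compact and of dimension zero, so it is the union of a Cantor set and a countable set. For $q_{KL}$ the countable part is a single point.

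\begin{question}
Can an uncountable level set have infinitely many isolated points?
\end{question}

When $\la(q)=\Theta(q)$, the cardinality of $L(q)$ is decided by \eqref{eq:criterion}, but we have no example of such a base.

\begin{question}
Does $\la(q)=\Theta(q)$ hold for some $q\in\K$? If so, do both finite and infinite level sets occur there?
\end{question}

The algorithm and the numerical estimate in Lemma \ref{lem:prefix} were used here only for two digits.

\begin{question}
For the alphabet $\{0,1,\ldots,M\}$, is it still true that a nonempty level set $L(q)$ with $q\in\ov\ub$ is uncountable exactly when every prefix of $\ov{\al(q)}$ appears in $\al(q)$?
\end{question}

\end{document}
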